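\documentclass{article}

\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{Convex duality, Amenable actions and Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sayag proved that the infimum of the Furstenberg entropy over the measure class of an amenable action equals the infimum for the translation action of the group. We give a short proof of this theorem, using only the definition of amenability and one application of the Hahn--Banach theorem.\\
The proof describes the infimum by linear inequalities between bounded functions. Every equivariant positive unital map preserves these inequalities. This also gives the relative version of the theorem, and a direct computation of the minimal entropy on the boundary of a free group.
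\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the main result of Sayag \cite{Sayag} on entropy in amenable actions (see Theorem \ref{thm:A}). We obtain it from a monotonicity property of the minimal entropy number (see Theorem \ref{thm:B}), and then recover the applications to boundary actions (see Theorems \ref{thm:C}, \ref{thm:D}). The complete proof of Theorem \ref{thm:A} consists of Section \ref{sec:duality} and Subsection \ref{sec:amenable}.

\subsection{The problem of minimizing entropy}

We fix a countable group \(G\), a probability measure \(\lambda\) on \(G\) with finite support \(K\), and a convex function \(f:(0,\infty)\to\mathbb{R}\) with \(f(1)=0\). The set \(K\) need not generate \(G\).

A \emph{\(G\)-space} is a measurable space \(X\) with a measurable action of \(G\) and an invariant measure class. We write \(M(X)\) for the set of probability measures in that class. The space is not assumed to be standard or ergodic. The group itself is a \(G\)-space under left translation, and \(M(G)\) consists of the fully supported probability measures. Sayag and Shalom \cite{SS} defined the \emph{\((\lambda,f)\)-entropy} and the \emph{minimal entropy number} by
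\[
h_{\lambda,f}(\nu)=\sum_{g\in K}\lambda(g)\int_X f\Big(\frac{dg\nu}{d\nu}\Big)\,d\nu,
\qquad
I_{\lambda,f}(X)=\inf_{\nu\in M(X)}h_{\lambda,f}(\nu).
\]
The choice \(f(t)=t\ln t\) gives the Furstenberg entropy. They showed that \(I_{\lambda,f}(G)\) vanishes for amenable groups. The following generalization to actions that are amenable in the sense of Zimmer \cite{Zimmer} is \cite[Theorem A]{Sayag}.

\begin{thmx}[See Theorem \ref{thm:amenable}]\label{thm:A}
Every amenable \(G\)-space \(S\) satisfies
\[I_{\lambda,f}(S)=I_{\lambda,f}(G).\]
\end{thmx}

The proof in \cite{Sayag} is the only earlier one we know. It reduces to standard ergodic actions, and represents these as Poisson boundaries of time dependent matrix-valued random walks by a theorem of Elliott and Giordano \cite{EG}. It then realizes these boundaries as ultralimits, and develops a theory of uniform integrability to control the entropy in the limit. We need none of these steps.

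Call a linear map \(P:L^\infty(X)\to L^\infty(Y)\) a \emph{Markov \(G\)-map} if it is positive, \(P1=1\), and \(P(b\circ g)=(Pb)\circ g\) for all \(b\in L^\infty(X)\) and \(g\in G\). Weak\(^*\) continuity is not required.

\begin{thmx}[See Theorem \ref{thm:monotone}]\label{thm:B}
If there is a Markov \(G\)-map \(L^\infty(X)\to L^\infty(Y)\), then
\[I_{\lambda,f}(X)\leq I_{\lambda,f}(Y).\]
\end{thmx}

Theorem \ref{thm:A} follows because amenability provides a Markov \(G\)-map \(\ell^\infty(G)\to L^\infty(S)\), and the Poisson transform is one in the opposite direction. Theorem \ref{thm:B} also answers \cite[Problem 4]{Sayag}, which asks for a relative version of Theorem \ref{thm:A} (see Corollary \ref{cor:relative}).

For a continuous action on a topological space \(X\), let \(I^{top}_{\lambda,f}(X)\) be the infimum of the entropy over all Borel probability measures (see Subsection \ref{sec:boundary}). The next two statements are \cite[Theorems B, C, D]{Sayag}.

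\begin{thmx}[See Theorem \ref{thm:boundary}]\label{thm:C}
Suppose that \(G\) is an infinite hyperbolic group and \(X\) is its Gromov boundary, or that \(G\) is discrete in a semisimple Lie group \(\mathbf G\) and \(X=\mathbf G/\mathbf B\) for a Borel subgroup \(\mathbf B\). Then
\[I^{top}_{\lambda,f}(X)=I_{\lambda,f}(G).\]
\end{thmx}

Let \(\Delta_d\) be the set of symmetric probability measures on the free group \(F_d\), \(d\geq2\), whose support is the set of free generators and their inverses. For \(f\) smooth and strictly convex, \cite{SS} constructs a bijection \(T:\Delta_d\to\Delta_d\), which we recall in Subsection \ref{sec:boundary}.

\begin{thmx}[See Theorem \ref{thm:free}]\label{thm:D}
For such \(f\), let \(\mu\in\Delta_d\) have harmonic measure \(\nu_\mu\) on \(\partial F_d\), and let \(\lambda=T(\mu)\). Then
\[I^{top}_{\lambda,f}(\partial F_d)=h_{\lambda,f}(\nu_\mu).\]
\end{thmx}

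Our proof of Theorem \ref{thm:D} is a pointwise inequality and does not use amenability.

\subsection{Convex duality}

It is tempting to prove Theorem \ref{thm:B} by pulling a measure \(\nu\in M(Y)\) back along \(P\) and applying the data processing inequality. The obstacle is that \(b\mapsto\int Pb\,d\nu\) may be only finitely additive. We therefore push lower bounds forward instead. Theorem \ref{thm:duality} shows that \(c\leq I_{\lambda,f}(X)\) exactly when there are functions \(b_g\in L^\infty(X)\), \(g\in K\), with
\[
c\leq\sum_{g\in K}\big(\lambda(g)f(t_g)+b_g\circ g-t_g\,b_g\big)
\qquad\text{for all constants } t_g>0 .
\]
For fixed \((t_g)\) this is a linear inequality in \(L^\infty(X)\), so \(P\) can be applied to it.

Several ideas here are borrowed. Obtaining dual variables as a subgradient of a perturbed minimization problem is the standard method of convex duality \cite[Chapter III]{ET}. The use of Hahn--Banach to pass between means and almost invariant measures goes back to Day \cite{Day}. Bounding an infimum over measures by a pointwise inequality with a coboundary term is familiar from the work of Ma\~n\'e \cite{Mane}. The geometric averages in Lemma \ref{lem:smooth} are used in both \cite{SS} and \cite{Sayag}. Markov \(G\)-maps defined on \(\ell^\infty(G)\) appear as a weak form of amenability in \cite{BEW}, and in the last section of \cite{Sayag}.

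The result closest to Theorem \ref{thm:B} that we know is due to Zhou \cite{Zhou}, who proves that the Furstenberg entropy of stationary spaces is monotone under Markov \(G\)-maps that preserve the given measures. Such maps are weak\(^*\) continuous, so the obstacle above does not arise there.

\section{The method of duality}\label{sec:duality}

Subsection \ref{sec:prelim} fixes notation and records two elementary lemmas. Subsection \ref{sec:dual} proves the dual description of the minimal entropy number.

\subsection{Preliminaries}\label{sec:prelim}

From now on we write \(h=h_{\lambda,f}\) and \(I=I_{\lambda,f}\). Adding a multiple of \(t-1\) to \(f\) does not change \(h\), so we assume \(f\geq0\). All functions are real valued. The action on measures is given by \(\int b\,d(g\nu)=\int b\circ g\,d\nu\).

For a \(G\)-space \(X\), we regard \(L^1(X)\) as the space of finite signed measures that are absolutely continuous with respect to the class, with the total variation norm. Its dual is \(L^\infty(X)\). Let \(M_+(X)\) be the convex cone of finite positive measures equivalent to the class. For \(m,\omega\in M_+(X)\) put
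\[D_f(m\|\omega)=\int_X f\Big(\frac{dm}{d\omega}\Big)\,d\omega\in[0,\infty].\]
This is jointly convex in \((m,\omega)\), because \(F(p,q)=qf(p/q)\) is convex on \((0,\infty)^2\).

We use the Hahn--Banach theorem in the following standard form (see \cite[Chapter I]{ET}).

\begin{lemma}\label{lem:HB}
Let \(V\) be a real normed space, and let \(\Phi:V\to[0,\infty]\) be convex and bounded on a neighbourhood of \(0\). Then there is \(\ell\in V^*\) with \(\Phi(u)\geq\Phi(0)+\ell(u)\) for all \(u\in V\).
\end{lemma}
\begin{proof}
The epigraph of \(\Phi\) is convex and has non-empty interior, so it has a closed supporting hyperplane at its boundary point \((0,\Phi(0))\). Since \(\Phi\) is finite near \(0\), this hyperplane is not vertical. It is therefore the graph of a continuous affine function \(\Phi(0)+\ell\).
\end{proof}

Fix a fully supported probability measure \(\kappa\) on \(G\), and let \(C=\max\{2/\kappa(g):g\in K\cup K^{-1}\}\). For a probability measure \(\eta\) on a measurable space with a \(G\)-action, put
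\[\tilde\eta=\sum_{n\geq0}2^{-n-1}\,\kappa^{*n}*\eta .\]

\begin{lemma}\label{lem:smooth}
The probability measure \(\tilde\eta\) is quasi-invariant, and
\[\eta\leq2\tilde\eta,\qquad C^{-1}\tilde\eta\leq g\tilde\eta\leq C\tilde\eta\quad(g\in K).\]
If \(\eta\) is quasi-invariant, then \(\tilde\eta\) is equivalent to \(\eta\).
\end{lemma}
\begin{proof}
We have \(2\tilde\eta=\eta+\sum_{g\in G}\kappa(g)\,g\tilde\eta\). Hence \(\eta\leq2\tilde\eta\), and \(g\tilde\eta\leq\frac{2}{\kappa(g)}\tilde\eta\) for every \(g\in G\). Applying the latter to \(g\) and to \(g^{-1}\) gives quasi-invariance and the two-sided bound. The last assertion holds because \(\tilde\eta\) is an average of translates of \(\eta\).
\end{proof}

\subsection{A dual description of the minimal entropy number}\label{sec:dual}

\begin{definition}
Let \(X\) be a \(G\)-space and \(c\in\mathbb R\). A \emph{certificate for \(c\) on \(X\)} is a family \((b_g)_{g\in K}\) in \(L^\infty(X)\) such that, for each \(t\in(0,\infty)^K\),
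\begin{equation}\label{eq:cert}
c\leq\sum_{g\in K}\big(\lambda(g)f(t_g)+b_g\circ g-t_g\,b_g\big)\qquad\text{almost everywhere.}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:duality}
Let \(X\) be a \(G\)-space.
\begin{enumerate}
\item If there is a certificate for \(c\) on \(X\), then \(c\leq I(X)\).
\item The number \(I(X)\) is finite, and there is a certificate for \(I(X)\) on \(X\).
\end{enumerate}
\end{theorem}

\begin{proof}
1. Outside a single null set, \eqref{eq:cert} holds for all rational \(t\), and hence for all \(t\) by continuity of \(f\). Given \(\nu\in M(X)\), we may thus substitute \(t_g=\frac{dg\nu}{d\nu}(x)\) at almost every point \(x\) and integrate against \(\nu\). The terms containing \(b_g\) are integrable and cancel, since
\[\int_X b_g\circ g\,d\nu=\int_X b_g\,\frac{dg\nu}{d\nu}\,d\nu .\]
What remains is \(c\leq h(\nu)\).

\medskip
2. Let \(V=L^1(X)^K\), with norm \(\|u\|=\sum_{g\in K}\|u_g\|\). For \(u\in V\) define
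\[
\Phi(u)=\inf\Big\{\sum_{g\in K}\lambda(g)\,D_f(g\omega+u_g\,\|\,\omega)\ :\ \omega\in M(X),\ \ g\omega+u_g\in M_+(X)\text{ for all }g\in K\Big\},
\]
where \(\inf\emptyset=\infty\). Then \(\Phi(0)=I(X)\). The admissible pairs \((\omega,u)\) form a convex set on which the sum is jointly convex, so \(\Phi:V\to[0,\infty]\) is convex.

\underline{\(\Phi\) is bounded near \(0\).} Suppose \(\|u\|<\frac1{4C}\). Fix \(\nu_0\in M(X)\) and put
\[\eta=4C\sum_{g\in K}|u_g|+(1-4C\|u\|)\,\nu_0\in M(X),\qquad\omega=\tilde\eta\in M(X).\]
Lemma \ref{lem:smooth} gives \(|u_g|\leq\frac1{4C}\eta\leq\frac1{2C}\omega\), and therefore
\[\tfrac1{2C}\,\omega\leq g\omega+u_g\leq2C\,\omega\qquad(g\in K).\]
So \(\Phi(u)\) is at most the maximum of \(f\) on \([\frac1{2C},2C]\). In particular \(I(X)<\infty\).

\underline{A subgradient at \(0\) is a certificate.} By Lemma \ref{lem:HB} there are \(b_g\in L^\infty(X)\) with
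\[I(X)+\sum_{g\in K}\int_X b_g\,du_g\leq\Phi(u)\qquad(u\in V).\]
Fix \(t\in(0,\infty)^K\) and \(\omega\in M(X)\), and take \(u_g=t_g\omega-g\omega\). Using this same \(\omega\) in the definition of \(\Phi(u)\) gives \(\Phi(u)\leq\sum_{g}\lambda(g)f(t_g)\). Hence
\[I(X)\leq\int_X\sum_{g\in K}\big(\lambda(g)f(t_g)+b_g\circ g-t_g\,b_g\big)\,d\omega .\]
The integrand is bounded and does not depend on \(\omega\), and \(\omega\in M(X)\) can put mass arbitrarily close to \(1\) on any non-null set. So the integrand is at least \(I(X)\) almost everywhere, which is \eqref{eq:cert}.
\end{proof}

\section{Applications to entropy}

Theorems \ref{thm:A} and \ref{thm:B} are proved in Subsection \ref{sec:amenable}, and Theorems \ref{thm:C} and \ref{thm:D} in Subsection \ref{sec:boundary}.

\subsection{Entropy in amenable actions -- proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:amenable}

\begin{theorem}\label{thm:monotone}
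Let \(X,Y\) be \(G\)-spaces and let \(P:L^\infty(X)\to L^\infty(Y)\) be a Markov \(G\)-map. Then \(I(X)\leq I(Y)\).
\end{theorem}
\begin{proof}
Take a certificate \((b_g)\) for \(I(X)\) on \(X\), by Theorem \ref{thm:duality}(2). Applying \(P\) to \eqref{eq:cert} for each fixed \(t\) shows that \((Pb_g)\) is a certificate for \(I(X)\) on \(Y\). Now apply Theorem \ref{thm:duality}(1).
\end{proof}

We use the same definition of amenability as \cite{Sayag}. For standard spaces it is equivalent to Zimmer's fixed point property (see \cite{AEG}).

\begin{definition}
Let \(\pi:X\to Y\) be a factor map of \(G\)-spaces, that is, a measurable equivariant map sending the class of \(X\) to the class of \(Y\). The pair \((X,Y)\) is \emph{amenable} if there is an \(L^\infty(Y)\)-linear Markov \(G\)-map \(E:L^\infty(X)\to L^\infty(Y)\).\\
A \(G\)-space \(S\) is \emph{amenable} if \((G\times S,S)\) is an amenable pair, for the diagonal action and the product class on \(G\times S\).
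\end{definition}

\begin{theorem}\label{thm:amenable}
If \(S\) is an amenable \(G\)-space, then \(I(S)=I(G)\).
\end{theorem}
\begin{proof}
Restrict \(E:L^\infty(G\times S)\to L^\infty(S)\) to the functions of the first coordinate. This is a Markov \(G\)-map \(\ell^\infty(G)\to L^\infty(S)\), so \(I(G)\leq I(S)\) by Theorem \ref{thm:monotone}.

For any \(\nu\in M(S)\), the formula \((Pb)(x)=\int_S b(xs)\,d\nu(s)\), \(x\in G\), defines a Markov \(G\)-map \(L^\infty(S)\to\ell^\infty(G)\). So \(I(S)\leq I(G)\) as well.
\end{proof}

\begin{corollary}\label{cor:relative}
If \((X,Y)\) is an amenable pair, then \(I(X)=I(Y)\).
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:monotone} to \(E\) and to the map \(b\mapsto b\circ\pi\).
\end{proof}

\subsection{Entropy in boundary actions}\label{sec:boundary}

To define the entropy of a measure that is not quasi-invariant, extend \(F(p,q)=qf(p/q)\) to \([0,\infty)^2\) by \(F(p,q)=\lim_{\epsilon\downarrow0}F(p+\epsilon,q+\epsilon)\). The extension is convex, with
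\[F(0,q)=qf(0^+),\qquad F(p,0)=p\lim_{t\to\infty}\frac{f(t)}{t},\qquad F(0,0)=0 \qquad (p,q>0).\]
For probability measures \(m,\nu\) with densities \(p,q\) relative to a measure \(R\), put \(D_f(m\|\nu)=\int F(p,q)\,dR\). This is the usual \(f\)-divergence. Then \(h(\nu)=\sum_g\lambda(g)D_f(g\nu\|\nu)\) is a convex function on all probability measures, and \(I^{top}(X)\) is its infimum over the Borel ones. The following reduction is also made in \cite{Sayag}.

\begin{lemma}\label{lem:qi}
For a continuous action on a non-empty space \(X\), the number \(I^{top}(X)\) is the infimum of \(h\) over the quasi-invariant Borel probability measures.
\end{lemma}
\begin{proof}
Let \(\nu\) be a Borel probability measure and \(0<\epsilon<1\). By Lemma \ref{lem:smooth}, \(h(\tilde\nu)<\infty\), and \((1-\epsilon)\nu+\epsilon\tilde\nu\) is equivalent to \(\tilde\nu\) and so is quasi-invariant. Its entropy is at most \((1-\epsilon)h(\nu)+\epsilon h(\tilde\nu)\). Let \(\epsilon\to0\).
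\end{proof}

\subsubsection{Hyperbolic groups and flag spaces -- proof of Theorem \ref{thm:C}}

As in \cite{Sayag}, we rely here on the known fact that each of the following actions is amenable with respect to every quasi-invariant Borel probability measure:
\begin{enumerate}
\item[(a)] the action of an infinite hyperbolic group on its Gromov boundary (Adams \cite{Adams});
\item[(b)] the action of a discrete subgroup of a semisimple Lie group \(\mathbf G\) on \(\mathbf G/\mathbf B\), where \(\mathbf B\) is a Borel subgroup (see \cite[Example 5.2.2(2)]{ADR}).
\end{enumerate}

\begin{theorem}\label{thm:boundary}
For the actions \(G\curvearrowright X\) in (a) and (b), we have \(I^{top}(X)=I(G)\).
\end{theorem}
\begin{proof}
By Lemma \ref{lem:qi}, \(I^{top}(X)\) is the infimum of the minimal entropy numbers of the invariant measure classes on \(X\). By Theorem \ref{thm:amenable}, each of these numbers equals \(I(G)\).
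\end{proof}

\subsubsection{The boundary of the free group -- proof of Theorem \ref{thm:D}}

Let \(a_1,\dots,a_d\) be the free generators and put \(a_{-j}=a_j^{-1}\). Indices range over \(\pm1,\dots,\pm d\). For a reduced word \(w\), let \([w]\subset\partial F_d\) be the set of infinite reduced words beginning with \(w\).

We take the following description from \cite[Section 7]{SS}. For \(\mu\in\Delta_d\) there are numbers \(q_j=q_{-j}\in(0,1)\) such that the harmonic measure is given on reduced words by
\begin{equation}\label{eq:harmonic}
\nu_\mu([a_{j_1}\cdots a_{j_n}])=\frac{q_{j_1}\cdots q_{j_n}}{1+q_{j_n}} .
\end{equation}
Consequently \(\frac{da_j\nu_\mu}{d\nu_\mu}=r_j\), where \(r_j\) equals \(1/q_j\) on \([a_j]\) and \(q_j\) elsewhere. For \(f\) smooth and strictly convex, put \(\Psi(z)=f(z)-zf'(z)+f'(1/z)\). The measure \(\lambda=T(\mu)\in\Delta_d\) is defined by requiring that its weights \(\lambda_j=\lambda(a_j)\) make
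\begin{equation}\label{eq:T}
\gamma=\lambda_j\big(\Psi(q_j)-\Psi(1/q_j)\big)
\end{equation}
independent of \(j\). Sayag and Shalom use this condition to show that \(\nu_\mu\) minimizes entropy in its own class. We observe that it yields a certificate valid at every point, and hence in every class.

\begin{theorem}\label{thm:free}
If \(\lambda=T(\mu)\), then \(I^{top}(\partial F_d)=h(\nu_\mu)\).
\end{theorem}
\begin{proof}
Put \(b_j=\lambda_jf'(r_j)\). At every point \(r_j\circ a_j=1/r_{-j}\), so the symmetry of \(\lambda\) gives \(\sum_j b_j\circ a_j=\sum_j\lambda_jf'(1/r_j)\). By convexity, \(f(t)-tf'(r)\geq f(r)-rf'(r)\), with equality exactly when \(t=r\). Hence, at every point and for all \(t_j>0\),
\begin{equation}\label{eq:free}
\sum_j\big(\lambda_jf(t_j)+b_j\circ a_j-t_jb_j\big)\ \geq\ \sum_j\lambda_j\Psi(r_j)\ =\ \sum_j\lambda_j\Psi(q_j)-\gamma\ =:\ c .
\end{equation}
The middle equality holds on each cylinder \([a_i]\) by \eqref{eq:T}. Thus \((b_j)\) is a certificate for \(c\) in every invariant measure class, and \(I^{top}(\partial F_d)\geq c\) by Theorem \ref{thm:duality}(1) and Lemma \ref{lem:qi}. For \(t_j=r_j\) there is equality in \eqref{eq:free}, and integrating against \(\nu_\mu\) gives \(h(\nu_\mu)=c\).
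\end{proof}

\begin{remark}
The proof also shows that \(\nu_\mu\) is the only quasi-invariant minimizer. If \(\nu\) is quasi-invariant and \(h(\nu)=c\), the equality case of \eqref{eq:free} forces \(\frac{da_j\nu}{d\nu}=r_j\) \(\nu\)-almost everywhere. Hence \(\nu([a_jw])=q_j\,\nu([w])\) whenever \(a_jw\) is reduced and \(w\) is non-empty, and \(\nu([a_j])=q_j\big(1-\nu([a_{-j}])\big)\). The only solution of these equations is \eqref{eq:harmonic}.\\
For \(f(t)=t\ln t\), finite entropy implies \(a_j\nu\ll\nu\) for all \(j\), and so implies quasi-invariance. In that case \(\nu_\mu\) is the only minimizer among all Borel probability measures, which answers \cite[Problem 1]{Sayag}.
\end{remark}

\section{Further questions and outlook}

Like \cite[Theorem A]{Sayag}, our results concern finitely supported \(\lambda\). Finiteness of \(K\) gives the constant \(C\), and it lets a map that is not weak\(^*\) continuous pass through the sum in \eqref{eq:cert}. It would be interesting to know for which infinitely supported \(\lambda\) Theorem \ref{thm:B} remains true.

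The ultralimit realization of amenable actions in \cite[Theorem E]{Sayag} is a structural result of separate interest. Our argument bypasses it and does not reprove it.

\end{document}
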